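# Maximum solutions of the normalized Ricci flow on 4-manifolds: a proof without collapsing theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Zhang and Zhang proved that a normalized Ricci flow with bounded Ricci curvature on a symplectic 4-manifold subconverges to finitely many Kähler–Einstein orbifolds, with no loss of volume, if its Perelman functional tends to the Seiberg–Witten bound. Their proof rests on the Cheeger–Tian theory of collapsed 4-manifolds. We replace that theory by an elementary argument. Build the thin part one small ball at a time. By Gauss–Bonnet, each step changes the Euler characteristic by less than 1, and hence not at all. We also shorten the other steps and slightly strengthen the theorem.

## 1. The theorem, and what is new

Let $M$ be a closed connected oriented 4-manifold with Euler characteristic $\chi$ and signature $\tau$. Let $g(t)$, $t\in[0,\infty)$, solve the normalized Ricci flow
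$$\partial_tg=-2\,\mathrm{Ric}+\tfrac12\bar R\,g ,$$
where $\bar R$ is the average of the scalar curvature $R$. The volume $V$ is constant. Perelman's functional $\lambda(t)$ is the lowest eigenvalue of $-4\Delta+R$, so $R_{\min}\le\lambda\le\bar R$.

Throughout, $M$ carries a spin$^c$ structure whose first Chern class $c_1$ is a *monopole class*, meaning that the Seiberg–Witten equations have a solution for every metric. We assume $c_1^2>0$ and put
$$\sigma=\sqrt{32\pi^2c_1^2/V}.$$

**Theorem.**

**(a)** *Suppose that $|\mathrm{Ric}|$ is uniformly bounded and $\lambda(t)\to-\sigma$. Let $t_k\to\infty$. After passing to a subsequence, there are $m\ge1$, points $x_{1,k},\dots,x_{m,k}\in M$ whose mutual distances tend to infinity, and complete pointed Kähler–Einstein orbifolds $(N_j,g_\infty,x_j)$ of complex dimension 2, with the following properties.*

1. *For all $j$ and all $t\ge0$, $(M,g(t_k+t),x_{j,k})\to(N_j,g_\infty,x_j)$ in the pointed Gromov–Hausdorff sense. The convergence is $C^\infty$ on compact subsets of the regular part, uniformly for bounded $t$.*
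2. *$N=\coprod_jN_j$ has scalar curvature $-\sigma$ and volume $V$.*
3. *$N$ has finitely many singular points $q$, and their groups $\Gamma_q$ satisfy*
$$\frac1{8\pi^2}\int_N|W^-|^2+\sum_q\Big(1-\frac1{|\Gamma_q|}\Big)\le\chi-\frac{c_1^2}{3}.\tag{1}$$

**(b)** *Suppose that $c_1^2=2\chi+3\tau$, that $\chi=3\tau$, and that $|R|$ is uniformly bounded. Then $\lambda(t)\to-\sigma$. If $|\mathrm{Ric}|$ is also uniformly bounded, the $N_j$ are complex hyperbolic manifolds.*

By Taubes [T], the canonical class of a symplectic 4-manifold with $b_2^+>1$ is a monopole class, and it satisfies $c_1^2=2\chi+3\tau$. So (a) contains Theorems 1.1 and 5.1 of Fang–Zhang–Zhang [FZZ2], and (b) contains their Theorems 1.2 and 5.4.

### Previous work

Flows with bounded sectional curvature were treated in [FZZ1]. For bounded Ricci curvature, the only proof I know is that of [FZZ2]. It invokes Cheeger–Tian [CT] three times: to find a noncollapsed ball, to bound $m$, and to exclude loss of volume. Those results depend on the structure theory of collapsed manifolds [CG1, CFG] and on equivariant good chopping. Their extension from Einstein metrics to bounded Ricci curvature is indicated in [CT, Remark 5.11]; see also [Li].

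### What is new

The main new ingredient is the integrality argument of Section 5, which removes all collapsing theory from the proof.

| Step | In [FZZ2] | Here |
|---|---|---|
| Noncollapsing, finiteness of $m$, no volume loss | Three arguments based on [CT] | One inequality (Proposition 4), proved from Sard and Gauss–Bonnet |
| Smooth convergence | A pseudolocality-type theorem and Cheeger–Colding theory | One local lemma (Lemma 2), which also serves Proposition 4 |
| Finiteness of the singular set | Analysis of ALE bubbles | Gauss–Bonnet inside a small sphere |
| Kähler property | A refined Kato inequality, then a global contradiction argument to show that the limit form is nonzero | The maximum principle, which gives the length of the limit form directly |

The substantial results still quoted are Taubes's theorem and the classical *noncollapsed* orbifold compactness theorem. Both are also used in [FZZ2]. No result of [FZZ1], [FZZ2] or [CT] is assumed.

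The statement gains three things. The hypothesis $c_1^2\ge2\chi+3\tau$ of [FZZ2, Theorem 5.1] is dropped, inequality (1) is added, and orbifold points are excluded in (b).

### Credit for ideas

Lemma 1 follows Hamilton [H2] and [FZZ1, FZZ2]. Lemma 2 is a point-picking argument of the kind used by Anderson [A] and Perelman. Lemma 3 is a form of Anderson's averaged $\varepsilon$-regularity, proved by the method of Ge–Jiang [GJ], who credit Carron. Estimating the Euler integral of the thin part by a boundary term is the strategy of [CT]. The use of Sard's theorem to control a boundary comes from [CG2], and the colouring device from Donaldson [D]. The Seiberg–Witten step is a limiting form of LeBrun's equality case [Le].

## 2. Standard facts

Constants $C,C_j,c$ may depend on the flow, but never on the time or the point. We write $\mathbb B_r\subset\mathbb R^4$ for the Euclidean ball of radius $r$, and $g_E$ for the Euclidean metric. Besides Jacobi field comparison, Bishop–Gromov and Sard's theorem, we use the following.

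**Local estimates.** Suppose a Ricci flow, not necessarily complete, has bounded curvature on a relatively compact parabolic ball. Then every $\nabla^j\mathrm{Rm}$ is bounded on a smaller ball at the final time, in terms of the curvature bound and the radii [S]. This also holds for the normalized flow with $\bar R$ bounded, by rescaling. A sequence of relatively compact balls of fixed radius, with uniform bounds on every $\nabla^j\mathrm{Rm}$ and a lower volume bound, subconverges smoothly on smaller balls [CGT, H1].

**Gauss–Bonnet** [C, B]. For a compact smooth domain $Z\subset M$,
$$\chi(Z)=\int_ZP+\int_{\partial Z}T,\qquad 8\pi^2P=|W^+|^2+|W^-|^2+\frac{R^2}{24}-\frac12|\mathrm{Ric}^\circ|^2.\tag{2}$$
Here $T$ is a universal polynomial in the curvature and the second fundamental form, with $|T|\le C(|\mathrm{II}|^3+|\mathrm{II}||\mathrm{Rm}|)$. Also $12\pi^2\tau=\int_M(|W^+|^2-|W^-|^2)$. A Kähler surface has $|W^+|^2=R^2/24$. A Kähler–Einstein surface with $R<0$ and $W^-=0$ is complex hyperbolic.

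**Noncollapsed orbifold compactness** ([A, Theorem 2.6 and §3], [BKN, §5]). Let $(M,g_k,x_k)$ satisfy
$$|\mathrm{Ric}|\le C,\qquad \int_M|\mathrm{Rm}|^2\le C,\qquad \mathrm{Vol}\,B(x_k,1)\ge c>0.$$
Then a subsequence converges in the pointed Gromov–Hausdorff sense to a complete orbifold $(N,g_\infty)$ with a continuous metric. The singular points $q$ form a discrete set. They are modelled on $\mathbb R^4/\Gamma_q$, where $\Gamma_q\subset SO(4)$ is finite, nontrivial, and acts freely on $S^3$.

On the regular part $N^{\rm reg}$, the convergence is realized by smooth embeddings $\iota_k$ of an exhaustion into $M$, with $\iota_k^*g_k\to g_\infty$ in $C^{1,\alpha}_{\rm loc}$. If $g_\infty$ is Einstein on $N^{\rm reg}$, then it is a smooth orbifold metric. (Anderson states the theorem with a diameter bound. The proof is local, and this is its usual pointed form; compare [KL, §3].)

**Seiberg–Witten identities** [Le]. For a solution $(A,\psi)$, the self-dual form $F_A^+$ is a fixed quadratic expression in $\psi$, with $|F_A^+|^2=|\psi|^4/8$. Moreover
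$$2\Delta|\psi|^2=4|\nabla\psi|^2+(R+|\psi|^2)|\psi|^2.\tag{3}$$
Chern–Weil theory gives $\int|F_A^+|^2\ge4\pi^2c_1^2$, so $\psi\not\equiv0$. Together with the maximum principle in (3), this gives
$$\int_M|\psi|^4\ge\sigma^2V,\qquad|\psi|^2\le-R_{\min}.\tag{4}$$
In particular, $R_{\min}\le-\sigma$ for every $g(t)$.

## 3. The flow is asymptotically Einstein

**Lemma 1.** *Suppose $|R|$ is bounded. Then $R_{\min}$, $\lambda$ and $\bar R$ have a common limit $-s\le-\sigma$. Put*
$$E=\mathrm{Ric}+\tfrac s4g,\qquad e(t)=\int_M|E|^2.$$
*Then $\int_{t-1}^te\to0$ as $t\to\infty$. If $|\mathrm{Ric}|$ is bounded, then $\int_M|\mathrm{Rm}|^2\le C$ and $e(t)\to0$.*

*Proof.* Let $D=\bar R-R_{\min}\ge0$. The equation
$$\partial_tR=\Delta R+2|\mathrm{Ric}^\circ|^2+\tfrac12R(R-\bar R)$$
and the bound $R_{\min}\le-\sigma$ give $R_{\min}'\ge\sigma D/2$ almost everywhere. So $R_{\min}$ increases to a limit $-s\le-\sigma$, and $D\in L^1(0,\infty)$. Next,
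$$V\bar R'=2\int_M|\mathrm{Ric}^\circ|^2-\frac12\int_M(R-\bar R)^2,\qquad \int_M(R-\bar R)^2\le\int_M(R-R_{\min})^2\le CD.$$
Since $\bar R$ is bounded, both terms of $V\bar R'$ are integrable in time. Hence $\bar R$ converges. Its limit is $-s$ because $D\in L^1$, and so $\lambda\to-s$ too. The identity
$$e=\int_M|\mathrm{Ric}^\circ|^2+\frac14\int_M(R-\bar R)^2+\frac V4(\bar R+s)^2$$
now gives $\int_{t-1}^te\to0$.

If $|\mathrm{Ric}|$ is bounded, then (2) bounds $\int_M|\mathrm{Rm}|^2$. The evolution equation of $\mathrm{Ric}$ gives $(\partial_t-\Delta)|E|^2\le C(1+|\mathrm{Rm}|)$, so $e'\le C$. Thus $e(t)\le h^{-1}\int_{t-h}^te+Ch$ for every $h\in(0,1)$, and $e(t)\to0$. ∎

Since $R^2\ge s^2/2-(R+s)^2$ and $|E|^2=|\mathrm{Ric}^\circ|^2+(R+s)^2/4$, we have pointwise
$$8\pi^2P\ge\frac{s^2}{48}-\frac12|E|^2.\tag{5}$$

## 4. The curvature scale

In Sections 4 and 5 we assume that $|\mathrm{Ric}|$ is bounded. Then
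$$\exp(-C|t-t'|)\,g(t)\le g(t')\le \exp(C|t-t'|)\,g(t).\tag{6}$$

The map $\Phi$ in the next lemma need not be injective, so the lemma also applies in collapsed regions.

**Lemma 2.** *There are $\varepsilon\in(0,1)$ and constants $C_j$ with the following property. Let $t\ge1$ and $0<\ell\le\varepsilon$, and let $\Phi:\mathbb B_1\to M$ be smooth with $|\ell^{-2}\Phi^*g(t)-g_E|\le\varepsilon$. Then*
$$|\nabla^j\mathrm{Rm}|(\Phi(0),t)\le C_j\ell^{-2-j}\qquad(j\ge0).$$

*Proof.* By (6), the flow $h(u)=\ell^{-2}\Phi^*g(t+\ell^2u)$, $u\in[-1,0]$, satisfies $|h(u)-g_E|\le C\varepsilon$. Put $b(z,u)=\frac12-|z|-\sqrt{-u}$. By Shi's estimates, it suffices to show that $b^2|\mathrm{Rm}_h|\le1$ on the compact set $\{b\ge0\}$ when $\varepsilon$ is small.

Suppose this fails along a sequence with $\varepsilon\to0$. Let $(z,u)$ maximize $b^2|\mathrm{Rm}_h|$ on that set, and put $r=|\mathrm{Rm}_h|(z,u)^{-1/2}<b(z,u)$. On the region
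$$|z'-z|\le r/4,\qquad u-r^2/16\le u'\le u,$$
we have $b\ge b(z,u)/2$, and hence $|\mathrm{Rm}_h|\le4r^{-2}$.

Translating and rescaling gives flows on $\mathbb B_{1/4}\times[-\frac1{16},0]$ with $|\mathrm{Rm}|\le4$ and $|\mathrm{Rm}|(0,0)=1$, whose metrics tend uniformly to $g_E$. By the local estimates, the final time slices subconverge smoothly near the origin, up to diffeomorphisms. The limit has $|\mathrm{Rm}|=1$ at its base point. But its distance function is Euclidean, so it is flat. This is a contradiction. ∎

Fix $t\ge1$ and work with $g=g(t)$. Define
$$w=(1+|\mathrm{Rm}|^2)^{-1/4},\qquad d\mu=w^{-4}dv,\qquad\rho(x)=\min_{y\in M}\big(w(y)+d(x,y)\big).$$
Then $\mu(M)\le C$ by Lemma 1. The function $\rho$ is 1-Lipschitz, and $0<\rho\le w\le1$. In particular $|\mathrm{Rm}|\le4\rho(x)^{-2}$ on $B(x,\rho(x)/2)$.

By Jacobi field comparison, Lemma 2 applies to $\Phi(v)=\exp_x(\ell v)$ with $\ell=c\rho(x)$, for a small fixed $c$. Therefore
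$$|\nabla^j\mathrm{Rm}|\le C_j\rho^{-2-j}\quad\text{on }M.\tag{7}$$

**Lemma 3.** *For every $x\in M$,*
$$\rho(x)^{-4}\,\mathrm{Vol}\,B(x,\rho(x))\le C\mu\big(B(x,\rho(x))\big).$$

*Proof.* Let $y$ attain the minimum defining $\rho(x)$, and put $\ell=w(y)\le\rho(x)$. Then $\rho(y)\ge\rho(x)-d(x,y)=\ell$. By (7), $|\nabla w^{-2}|\le|\nabla\mathrm{Rm}|\le C\ell^{-3}$ on $B(y,\ell/2)$. So $w^{-2}\ge\ell^{-2}/2$ on a ball $B(y,c\ell)\subset B(x,\rho(x))$. By Bishop–Gromov,
$$\mu\big(B(x,\rho(x))\big)\ge\tfrac14\ell^{-4}\,\mathrm{Vol}\,B(y,c\ell)\ge C^{-1}\rho(x)^{-4}\,\mathrm{Vol}\,B(y,2\rho(x)).$$
The last ball contains $B(x,\rho(x))$. ∎

## 5. The volume stays near boundedly many points

**Proposition 4.** *For each $t\ge1$ there is a nonempty set $S\subset M$ of at most $C$ points such that, in the metric $g(t)$,*
$$\mathrm{Vol}\{x:d(x,S)\ge3L\}\le\frac CL+Ce(t)\qquad\text{for all }L\ge2.$$

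*Proof.* **Step 1: a cover and bump functions.** For small $\theta>0$ put $r(x)=\theta\rho(x)$, and let $\Phi_x(v)=\exp_x(r(x)v)$ on $\mathbb B_{10}$. Bounds on all derivatives of curvature control the metric in normal coordinates, by differentiating the Jacobi equation. So by (7), the metrics $r(x)^{-2}\Phi_x^*g$ tend smoothly to $g_E$ as $\theta\to0$, uniformly in $x$ and $t$.

Fix $\theta\le1/100$ so small that, for these metrics, the exponential map at each point of $\mathbb B_5$ embeds the ball of radius 2, with uniform $C^j$ bounds on it and on its inverse.

Choose a maximal disjoint family of balls $B(x_i,r(x_i)/3)$. It is finite. Write
$$\rho_i=\rho(x_i),\qquad r_i=r(x_i),\qquad B_i=B(x_i,r_i),\qquad\mu_i=\mu\big(B(x_i,\rho_i)\big).$$
Since $r$ is $\theta$-Lipschitz, the $B_i$ cover $M$, and
$$5B_i\cap5B_j\ne\emptyset\quad\Longrightarrow\quad\rho_j\le2\rho_i\ \text{ and }\ d(x_i,x_j)<\rho_i.\tag{8}$$

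Disjointness and Bishop–Gromov have two consequences. First, each $5B_i$ meets boundedly many $5B_j$. So we can colour the indices with a bounded number of colours in such a way that the $5B_i$ of any one colour are disjoint. Second, for each integer $n\ge0$, any point lies in boundedly many balls $B(x_i,\rho_i)$ with $2^{-n-1}<\rho_i\le2^{-n}$. Summing over $n$ gives $\sum_i\rho_i\mathbf 1_{B(x_i,\rho_i)}\le C$, and so
$$\sum_i\rho_i\mu_i\le C\mu(M)\le C.\tag{9}$$

Fix a radial function $\kappa\in C_c^\infty(\mathbb B_1)$ with $\kappa\ge0$ and integral 1. Following Greene and Wu, set
$$\phi_i(y)=\int_{T_yM}\mathbf 1_{2B_i}\big(\exp_y(r_iv)\big)\,\kappa(v)\,dv.$$
Then $0\le\phi_i\le1$, $\phi_i=1$ on $B_i$, and $\phi_i$ has compact support in $3B_i$. Pull back by $\Phi_{x_i}$, and use the endpoint of the lifted geodesic as the variable of integration. This writes $\phi_i$ as the integral of a bounded function against a kernel with uniformly bounded derivatives. Hence $|\nabla^j\phi_i|\le C_j\rho^{-j}$.

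From now on, $f$ denotes a function of the form
$$f=-1+\sum_i\gamma_i\phi_i,\qquad\gamma_i\in[0,3].$$
By bounded overlap, $|\nabla^jf|\le C_j\rho^{-j}$. Call $f$ *$\eta$-regular* if $|f|+\rho|\nabla f|\ge\eta$ on $M$.

**Step 2: adding one bump.** *For each $\eta>0$ there is $\eta'\in(0,\eta]$, independent of $t$, $i$ and $f$, with the following property. If $f$ is $\eta$-regular and $\gamma_i=0$, then $f+\gamma\phi_i$ is $\eta'$-regular for some $\gamma\in[2,3]$.*

Otherwise take a sequence of counterexamples with $\eta'\to0$, and pull the pairs $(f,\phi_i)$ back to $\mathbb B_4$ by $\Phi_{x_i}$. A subsequence converges smoothly to a pair $(f_\infty,\phi)$ with $\phi\ge0$ and $|f_\infty|+|df_\infty|>0$. By Sard's theorem, choose a regular value $\gamma\in[2,3]$ of $-f_\infty/\phi$ on $\{\phi>0\}$.

Then $f_\infty+\gamma\phi$ and its differential have no common zero. Where $\phi>0$, this holds by the choice of $\gamma$. Where $\phi=0$, it holds because $d\phi=0$ there too. By compactness of $\overline{\mathbb B}_3$, the functions $f+\gamma\phi_i$ far along the sequence are uniformly regular on $3B_i=\Phi_{x_i}(\mathbb B_3)$. Outside $3B_i$ they agree with $f$. This is a contradiction.

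**Step 3: the Euler characteristic cannot change.** *There is $\delta>0$, independent of $t$, with the following property. If $I$ is a set of indices with $\mu_i<\delta$ for all $i\in I$, then there is a compact smooth domain $Z$ with*
$$\bigcup_{i\in I}B_i\subset Z\subset\bigcup_{i\in I}3B_i,\qquad\chi(Z)=0,\qquad\int_{\partial Z\cap3B_i}|T|\le C\mu_i\ \text{ for all }i.\tag{10}$$

First let $f$ be any $\eta$-regular function, and let $Z=\{f\ge0\}$. On $\partial Z$ we have $|\nabla f|\ge\eta/\rho$. So $\partial Z$ is smooth, $|\mathrm{II}|\le C_\eta\rho^{-1}$, and $|T|\le C_\eta\rho^{-3}$.

Let $\zeta$ be an $r_i^{-1}$-Lipschitz cutoff equal to 1 on $3B_i$ and to 0 outside $4B_i$. The divergence theorem gives
$$\frac{\eta}{2\rho_i}\,\mathrm{Area}(\partial Z\cap3B_i)\le\int_{\partial Z}\zeta|\nabla f|=-\int_Z\mathrm{div}(\zeta\nabla f)\le C\rho_i^{-2}\,\mathrm{Vol}(4B_i).$$
Combining this with $|P|\le C\rho^{-4}$ and Lemma 3, we get
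$$\int_{3B_i}|P|+\int_{\partial Z\cap3B_i}|T|\le C_\eta\,\rho_i^{-4}\,\mathrm{Vol}(4B_i)\le K_\eta\,\mu_i,\tag{11}$$
where $K_\eta$ is independent of $t$, $i$ and $f$.

Now start from $f=-1$ and add terms $\gamma_i\phi_i$, with $i\in I$ and $\gamma_i\in[2,3]$, one at a time and colour by colour. Choose each $\gamma_i$ by applying Step 2 to the function reached at the start of its colour. Bumps of one colour have disjoint supports, so the regularity constant drops only once per colour. Hence every function in the process is $\eta$-regular, for one $\eta>0$ independent of $t$ and $I$. Put $\delta=1/(2K_\eta)$.

Adding $\gamma_i\phi_i$ alters $\{f\ge0\}$ only inside $3B_i$. By (2) and (11), the Euler characteristic changes by at most $2K_\eta\mu_i<1$. **Since it is an integer, it does not change.** The initial domain is empty, so the final domain $Z$ has $\chi(Z)=0$. The final function is at least 1 on $\bigcup_IB_i$, and equals $-1$ outside $\bigcup_I3B_i$. This proves (10).

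**Step 4: choosing where to cut.** Take a maximal disjoint family of unit balls of $\mu$-measure at least $\delta$. Let $S$ consist of their centres and one arbitrary point. Then $|S|\le1+\mu(M)/\delta\le C$. Put $d_i=d(x_i,S)$. By maximality, $\mu_i<\delta$ whenever $d_i\ge2$.

For $a\ge2$, let $Z_a$ be the domain given by Step 3 for $I=\{i:d_i\ge a\}$. It contains $\{d(\cdot,S)\ge a+1\}$. Each point of $\partial Z_a$ lies in some $3B_i$ with $i\in I$. It also lies in some $B_j$, and necessarily $j\notin I$. By (8), this forces $a\le d_i<a+\rho_i$. Hence (2) and (10) give
$$\int_{Z_a}P=-\int_{\partial Z_a}T\le C\sum_{i:\ a\le d_i<a+\rho_i}\mu_i .$$
The integral of the right side over $a\in\mathbb R$ is $C\sum_i\rho_i\mu_i$, which is bounded by (9). So the right side is at most $C/L$ for some $a\in[L,2L]$. For this $a$, inequality (5) gives $\mathrm{Vol}(Z_a)\le C/L+Ce(t)$. Finally, $Z_a$ contains $\{d(\cdot,S)\ge3L\}$. ∎

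## 6. Proof of the theorem

We begin with (a), where $s=\sigma$. Write $g_k=g(t_k)$.

### The limit and its volume

Let $S_k$ be the set given by Proposition 4 at time $t_k$. Pass to a subsequence along which $|S_k|$ is constant, and label the points. We may assume that their mutual distances converge in $[0,\infty]$ and that the volumes of their unit balls converge.

From each class of point sequences at bounded mutual distance, keep one. Then discard those whose unit balls have volume tending to 0. By Bishop–Gromov, balls of any fixed radius about these also have volume tending to 0. Since $e(t_k)\to0$, the remaining sequences $x_{1,k},\dots,x_{m,k}$ satisfy
$$\lim_{L\to\infty}\limsup_{k\to\infty}\mathrm{Vol}_{g_k}\Big(M\setminus\bigcup_{j=1}^mB(x_{j,k},L)\Big)=0.\tag{12}$$
In particular $m\ge1$.

Orbifold compactness gives limits $(N_j,g_\infty,x_j)$, and embeddings $\iota_k$ of an exhaustion of $N^{\rm reg}$, where $N=\coprod N_j$. Volumes converge on compact domains in $N^{\rm reg}$. Balls of small radius $\beta$, in particular those near the singular points, have volume at most $C\beta^4$. So (12) gives $\mathrm{Vol}(N)=V$.

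### Smooth convergence for all $t\ge0$

Let $K\subset N^{\rm reg}$ be compact. For some $\ell\in(0,\varepsilon]$, every point of $K$ is the centre of a chart $\Psi:\mathbb B_1\to N^{\rm reg}$ with $|\ell^{-2}\Psi^*g_\infty-g_E|\le\varepsilon/4$, with all images in a fixed compact set. Apply (6) and Lemma 2 to $\iota_k\circ\Psi$. We obtain $t_*>0$, independent of $K$, with the following property:

> If $\iota_k^*g(t_k+t_0)\to g_\infty$ locally uniformly, then the curvature of $\iota_k^*g(t_k+t)$ and each of its covariant derivatives are locally bounded, uniformly in large $k$ and in $t\in[t_0,t_0+t_*]$.

Take $t_0=0$. By smooth compactness, we may pass to a subsequence and choose the $\iota_k$ so that $\iota_k^*g_k\to g_\infty$ smoothly. Since $e\to0$, we have $\mathrm{Ric}(g_\infty)=-\frac\sigma4g_\infty$. So $g_\infty$ is a smooth Einstein orbifold metric with scalar curvature $-\sigma$.

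Now suppose that smooth convergence holds at $t_0$. Integrating the flow equation with the curvature bounds above shows that the metrics $\iota_k^*g(t_k+t)$, $t\in[t_0,t_0+t_*]$, are bounded in $C^\infty_{\rm loc}(N^{\rm reg})$. By Lemma 1, their velocity
$$\partial_tg=-2E+\tfrac12(\bar R+\sigma)g$$
tends to 0 in $L^2$, uniformly in $t$. By interpolation, it tends to 0 in $C^\infty_{\rm loc}(N^{\rm reg})$. Thus $\iota_k^*g(t_k+t)\to g_\infty$ smoothly, uniformly on this interval. Induction covers all $t\ge0$.

### Gromov–Hausdorff convergence for all $t\ge0$

Fix $t$. By (6), $g(t_k+t)$ and $g_k$ are uniformly bi-Lipschitz. Fix a large ball about $x_{j,k}$. For each of the finitely many singular points $q$ in the corresponding closed ball of $N_j$, choose $q_k\to q$. Within the large ball and outside the small balls $B_{g_k}(q_k,\beta)$, the ratio of the two metrics tends to 1.

Take a minimizing curve for either metric. Whenever it first meets one of the small balls, replace the part up to its last exit from that ball by two radii. The added pieces have total length $O(\beta)$ in both metrics, and the retained pieces avoid the small balls. So on bounded sets the two distance functions differ by $O(\beta)+o(1)$. Letting $\beta\to0$ shows that the pointed limits agree.

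### The limit is Kähler

Let $(A_k,\psi_k)$ solve the Seiberg–Witten equations for $g_k$, and put $\sigma_k=-R_{\min}(t_k)$, so that $\sigma_k\to\sigma$. By (4), $|\psi_k|^2\le\sigma_k$. Integrating (3) and using (4) again gives
$$4\int_M|\nabla\psi_k|^2\le\int_M(\sigma_k-|\psi_k|^2)|\psi_k|^2\le\int_M(\sigma_k^2-|\psi_k|^4)\le(\sigma_k^2-\sigma^2)V\longrightarrow0.$$
All the integrands are nonnegative. So the real self-dual forms $\omega_k=4iF^+_{A_k}/\sigma$ are uniformly bounded, and
$$\nabla\omega_k\to0\ \text{ in }L^2,\qquad|\omega_k|^2-2\to0\ \text{ in }L^1.$$

By self-duality, the skew endomorphism $J_k$ associated with $\omega_k$ satisfies $J_k^2=-\frac12|\omega_k|^2\,\mathrm{Id}$. By Rellich's theorem, $\iota_k^*J_k$ subconverges in $L^2_{\rm loc}(N^{\rm reg})$ to a skew endomorphism $J$ with $J^2=-\mathrm{Id}$. It is weakly parallel, hence smooth and parallel. So $g_\infty$ is Kähler on every component of $N^{\rm reg}$.

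In a punctured uniformizing ball at a singular point, the equation $\nabla J=0$ bounds the first derivatives of $J$. So $J$ has a Lipschitz extension across the origin, which is smooth by the same equation. Thus $N$ is a Kähler–Einstein orbifold.

### Counting singular points

Let $q$ be a singular point, let $q_k\to q$, and let $\beta$ be small. For large $k$,
$$Y_{q,k}=\overline B(q_k,\beta/2)\cup\iota_k\big(\{\beta/4\le d(q,\cdot)\le\beta\}\big)$$
is a compact domain with boundary $\iota_k(\partial B(q,\beta))$. A round sphere in $\mathbb R^4$ has $\int T=1$. Hence, by smooth convergence,
$$\lim_{\beta\to0}\lim_{k\to\infty}\int_{\partial Y_{q,k}}T=\frac1{|\Gamma_q|}.$$

By (5), the integral of $P$ over any measurable subset of $M$ is at least $-Ce(t_k)$, which tends to 0. So for small $\beta$ and large $k$, formula (2) shows that the integer $\chi(Y_{q,k})$ is positive, hence at least 1. Using (2) again,
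$$\liminf_{\beta\to0}\liminf_{k\to\infty}\int_{Y_{q,k}}P\ge1-\frac1{|\Gamma_q|}.$$

Take a compact domain $K\subset N^{\rm reg}$ and a finite set $Q$ of singular points. For small $\beta$ and large $k$, the sets $\iota_k(K)$ and $Y_{q,k}$, $q\in Q$, are disjoint. Split $\chi=\int_MP$ over these sets and their complement, and pass to the limit:
$$\chi\ge\int_KP(g_\infty)+\sum_{q\in Q}\Big(1-\frac1{|\Gamma_q|}\Big).$$
Since $g_\infty$ is Kähler–Einstein, $8\pi^2P(g_\infty)=|W^-|^2+\sigma^2/12$ in the complex orientation. Also $\sigma^2\mathrm{Vol}(N)/96\pi^2=c_1^2/3$. Letting $K$ and $Q$ exhaust gives (1). Each singular point contributes at least $1/2$, so there are finitely many. This proves (a).

### Proof of (b)

The hypotheses give $2\chi-3\tau=\chi=c_1^2/3$. So (2) and the signature formula yield
$$\frac{\sigma^2V}{96\pi^2}=2\chi-3\tau=\frac1{4\pi^2}\int_M\Big(2|W^-|^2+\frac{R^2}{24}-\frac12|\mathrm{Ric}^\circ|^2\Big).$$
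Using only the bound on $|R|$, Lemma 1 gives a sequence of times along which $e\to0$. Along it, the right side has lower limit at least $s^2V/96\pi^2$. Thus $s\le\sigma$. Hence $s=\sigma$, and $\lambda(t)\to-\sigma$.

If $|\mathrm{Ric}|$ is bounded, then (a) applies, and the right side of (1) is zero. So $N$ has no singular points and $W^-=0$. Each $N_j$ is therefore a complex hyperbolic manifold. ∎
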